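# A short proof of Stacey's theorem on the cotangent bundle of a loop space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacey proved that the cotangent bundle of a smooth loop space admits a weakly locally trivial inner product, but no locally trivial one. We give a short, self-contained proof. One application of the inverse function theorem in $O_n$ produces the local frames. Conjugating these frames by a Fourier multiplier deforms them into isometries. Because the multiplier is subexponential, the homotopy theory of polynomial loop groups is not needed.

## 1. Introduction

Put $S^1=\mathbb R/\mathbb Z$ and $LX=C^\infty(S^1,X)$. Let $M$ be a smooth $n$-manifold. A *frame* at $\gamma\in LM$ is a smooth trivialisation of $\gamma^*TM$. As in [S1, §2.2], we take $M$ orientable, so that frames exist. Remark 2 covers the other case.

A frame identifies $T^*_\gamma LM$ with the space of distributions
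$$V=\mathcal D'(S^1,\mathbb R^n).$$
The structure group $LGL_n$ acts on $V$ by multiplication by the inverse transpose, which for $LO_n$ is ordinary multiplication. Inner products on $V$ are assumed continuous, and smoothness is meant in the sense of [KM].

### The statement

Stacey's main theorem [S1, Theorem 1.5] has two parts:

* With structure group $LGL_n$, the bundle $T^*LM$ admits a *weakly locally trivial* inner product.
* With structure group $LO_n$, it admits no *locally trivial* inner product.

By [S1, Definition 1.3 and Proposition 1.4], "locally trivial" means that the frames carry the inner product to a fixed one on $V$, so the structure group acts by isometries. "Weakly locally trivial" means that the frames carry it into a fixed equivalence class, and carry it to a fixed inner product after a homotopy. Here the structure group is first reduced to a homotopy equivalent subgroup; see [S1, §1.4] and [S3, §2]. This reduction is unavoidable (Remark 1).

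The following statement spells out all these requirements, both for the group and for the bundle.

**Theorem.**

**I.** *There are an inner product on $V$ with completion $H$, a subgroup $K\subset LO_n$ with a finer group topology, and representations $\rho_s$ $(0\le s\le1)$ of $K$ on the pair $V\subset H$, such that:*

**(a)** *The inclusion $K\to LGL_n$ is a homotopy equivalence.*

**(b)** *The operator $\rho_s(g)$ is continuous in $(s,g)$. The action $\rho_0$ is the natural one, and $\rho_1$ is isometric.*

*Moreover, for every $M$ there are a smooth fibrewise inner product on $T^*LM$ and smooth local frames $F_j$ on an open cover of $LM$, such that:*

**(c)** *The transition functions $g_{jk}=F_j^{-1}F_k$ are smooth maps into $K$. In each frame $F_j$, the inner product is equivalent to the fixed one on $V$.*

**(d)** *The trivialisations $\Phi^0_j$ given by the $F_j$ deform smoothly, through trivialisations $\Phi^s_j$ with transition functions $\rho_s(g_{jk})$, to isometric trivialisations $\Phi^1_j$. They all extend to the fibrewise completions, which form a smooth Hilbert bundle.*

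**II.** *For $n\ge2$, no inner product on $V$ is invariant under $LO_n$.*

The condition $n\ge2$ is tacit in [S1]. It is necessary, since $LO_1=\{\pm1\}$.

### Previous proofs

The only proofs I know are Stacey's original [S1] and his revision [S2], which follow the same route.

1. He constructs a universal principal bundle for the polynomial loop group and proves it locally trivial [S1, §§3.1–3.2]. He calls this step "surprisingly difficult". For $SO_n$ it uses spectral splittings, branches of the logarithm and families of auxiliary complex structures.
2. He transfers this bundle to $LM$ through a system of associated path bundles [S1, §§3.3, 4.1].
3. He builds a Hilbert bundle and gives it an inner product using $\cos D_\gamma$, where $D_\gamma$ is the covariant derivative along $\gamma$ [S1, §4.2].
4. He separately deforms the action of the polynomial loop group [S1, Appendix].

For property (a) he quotes the theorem that polynomial and smooth loop groups are homotopy equivalent [PS, Proposition 8.6.6].

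### What is new

The new contribution is the proof, which is simpler in three ways.

* Steps 1 and 2 are replaced by the formula $e^{t\eta}e^{t\xi}$ for a frame, where $\eta$ comes from the inverse function theorem. There is no universal bundle and no analysis of eigenvalue cases.
* Steps 3 and 4 become one operation. We allow arbitrary real frequencies, so $\rho_s$ applies to the frames as well as to their transition functions. This gives (b), (c) and (d) together, with explicit isometric trivialisations.
* The theorem quoted from [PS] is eliminated. With a subexponential weight, (a) follows from Poisson smoothing and Gram–Schmidt.

Only textbook analysis is used.

Several ingredients are borrowed. Using a function of $D_\gamma$, and deforming a representation by a diagonal weight, are Stacey's ideas. He credits the use of parallel transport to Morava. The coordinates in §3 are the classical slice for conjugation in a compact group. Weighted Fourier algebras go back to Beurling and Gelfand, and their loop groups appear in [GW] and [DGS].

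## 2. Conjugation by a weight

Matrices carry the operator norm. Put $\phi(\lambda)=(1+\lambda^2)^{1/4}$. Since $\phi^2$ is 1-Lipschitz,
$$|\phi(\lambda+\mu)-\phi(\lambda)|\le\sqrt{|\mu|}.\tag{1}$$

Consider formal series $u=\sum_{\lambda\in\mathbb R}u_\lambda e^{i\lambda t}$ with $u_\lambda\in\mathbb C^n$. Define Hilbert spaces $\mathcal S_0\subset\mathcal S_1\subset\dots\subset\mathcal H$ of such series by
$$\|u\|^2_{\mathcal S_m}=\sum_\lambda(1+|\lambda|)^{-2m}|u_\lambda|^2,\qquad \|u\|^2_{\mathcal H}=\sum_\lambda e^{-2\phi(\lambda)}|u_\lambda|^2 .$$
The inclusions are continuous. An *operator* will mean a bounded operator on $\mathcal H$ that restricts to a bounded operator on every $\mathcal S_m$. A family of operators is *smooth* if it is smooth in each of these operator norms.

For $h\in O_n$, let $V(h)$ be the space of $\mathbb R^n$-valued distributions on $\mathbb R$ with $u(t+1)=hu(t)$. Diagonalising $h$ and taking Fourier series identifies $V(h)$ with the series in $\bigcup_m\mathcal S_m$ that satisfy
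$$hu_\lambda=e^{i\lambda}u_\lambda,\qquad u_{-\lambda}=\overline{u_\lambda}.\tag{2}$$
Give $V(h)$ the inner product of $\mathcal H$. In particular, $V=V(1)$ gets a continuous inner product. Its completion $H$ is its closure in $\mathcal H$.

A smooth family of operators preserving $V$ also acts smoothly on $V$. Indeed, a map into $L(V,V)$ is smooth if its evaluation at each vector is smooth [KM, 5.18], and each vector lies in some $\mathcal S_m$.

Let $\mathcal A$ be the Banach algebra of matrix functions
$$a(t)=\sum_{\mu\in\mathbb R}a_\mu e^{i\mu t},\qquad a_\mu\in M_n(\mathbb C),\qquad \|a\|=\sum_\mu e^{3\sqrt{|\mu|}}\,|a_\mu|<\infty .$$
These functions are smooth and determine their coefficients. Let $A$ multiply $u_\lambda$ by $e^{\phi(\lambda)}$. For $0\le s\le1$ put $\rho_s(a)=A^saA^{-s}$. Explicitly,
$$\rho_s(a)\big(ve^{i\lambda t}\big)=\sum_\mu e^{s(\phi(\lambda+\mu)-\phi(\lambda))}\,a_\mu v\,e^{i(\lambda+\mu)t}.\tag{3}$$

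**Lemma 1.** *Formula (3) defines an operator depending smoothly on $(s,a)$, and each $\rho_s$ is a unital algebra homomorphism. Suppose that $a$ is $O_n$-valued and $a(t+1)=h\,a(t)\,r^{-1}$ with $h,r\in O_n$. Then $\rho_s(a)$ is invertible and maps $V(r)$ onto $V(h)$. It is an isometry when $s=1$.*

*Proof.* The $\mu$-th term of (3) is $a_\mu e^{i\mu t}\exp(s\delta_\mu)$, where $\delta_\mu$ is diagonal and has norm at most $\sqrt{|\mu|}$ by (1). Multiplication by $e^{i\mu t}$ has norm at most $(1+|\mu|)^m$ on $\mathcal S_m$, and at most $e^{\sqrt{|\mu|}}$ on $\mathcal H$. So on each space, each $s$-derivative of this term has norm at most $Ce^{3\sqrt{|\mu|}}|a_\mu|$, with $C$ independent of $s$, $\mu$ and $a$. Summing over $\mu$ proves boundedness and, since (3) is linear in $a$, smoothness. The exponents in (3) telescope, so $\rho_s(ab)=\rho_s(a)\rho_s(b)$.

Now let $a$ be as in the statement. Then $ha_\mu=e^{i\mu}a_\mu r$ and $a_{-\mu}=\overline{a_\mu}$. Since $\phi$ is even, (2) and (3) show that $\rho_s(a)V(r)\subset V(h)$. The same argument applies to $a^{-1}=a^{\mathsf T}$, with $h$ and $r$ exchanged.

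On $\mathcal S_0$ we have $\rho_0(a)^*=\rho_0(a^*)$, so $\rho_0(a)$ is unitary there. The map $A:\mathcal S_0\to\mathcal H$ is unitary. Hence $\rho_1(a)=A\rho_0(a)A^{-1}$ is unitary on $\mathcal H$. ∎

Set
$$K=\mathcal A\cap LO_n,$$
with the topology of $\mathcal A$. This is a topological group, since inversion is transposition. Lemma 1 with $h=r=1$ proves **(b)**.

For $\eta\in\mathfrak{so}_n$, the path $e^{t\eta}$ is a finite exponential sum with frequencies at most $|\eta|$ in absolute value, so it lies in $\mathcal A$. It is not continuous in $\eta$ as an element of $\mathcal A$, because its frequencies move. The next lemma supplies the smoothness we need.

**Lemma 2.** *The operator $W_s(\eta)=\rho_0(e^{-t\eta})\rho_s(e^{t\eta})$ is smooth in $(s,\eta)$ for $|\eta|<\frac12$.*

*Proof.* The derivative $\phi'(z)=\frac z2(1+z^2)^{-3/4}$ is holomorphic and bounded on $|\operatorname{Im}z|\le\frac12$. By Cauchy's estimates, $|\phi^{(j)}(\lambda)|/j!\le C2^j$ for all $j\ge1$ and $\lambda\in\mathbb R$. So the power series
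$$B(\eta)_\lambda=\sum_{j\ge1}\frac{\phi^{(j)}(\lambda)}{j!}(-i\eta)^j$$
converges uniformly in $\lambda$ for $|\eta|<\frac12$. Multiplying $u_\lambda$ by $B(\eta)_\lambda$ therefore defines an operator $B(\eta)$ that is analytic in $\eta$.

If $\eta v=i\mu v$, then both $W_s(\eta)$ and $\exp(sB(\eta))$ multiply $ve^{i\lambda t}$ by $e^{s(\phi(\lambda+\mu)-\phi(\lambda))}$. Such vectors span a dense subspace, so $W_s(\eta)=\exp(sB(\eta))$. ∎

## 3. The bundle: proof of (c) and (d)

**The inner product.** Choose a Riemannian metric on $M$. It identifies $T_\gamma^*LM$ with the distributional sections of $\gamma^*TM$. Let
$$P(t):\mathbb R^n\to T_{\gamma(t)}M,\qquad t\in\mathbb R,$$
be a parallel orthonormal basis along $\gamma$. Define its holonomy $h\in SO_n$ by $P(t+1)=P(t)h^{-1}$. Then $u\mapsto Pu$ is an isomorphism $V(h)\to T^*_\gamma LM$, and we declare it an isometry.

Replacing $P$ by $Pk$, with $k\in O_n$, replaces $h$ by $k^{-1}hk$ and $u_\lambda$ by $k^{-1}u_\lambda$. So the inner product does not depend on $P$.

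**The frames.** Fix $\gamma_0\in LM$. For $\gamma$ near $\gamma_0$, take $P_\gamma(0)$ from a smooth orthonormal basis of $TM$ near $\gamma_0(0)$. By smooth dependence of solutions of linear ODEs on parameters, $P_\gamma$ and its holonomy $h_\gamma$ are smooth in $\gamma$. Write $h_0=h_{\gamma_0}=e^\xi$ with $\xi\in\mathfrak{so}_n$.

Let $\mathfrak z\subset\mathfrak{so}_n$ consist of the matrices commuting with $h_0$. Consider the map
$$\mathfrak z^\perp\oplus\mathfrak z\to O_n,\qquad (X,\eta)\mapsto e^Xe^\eta h_0e^{-X}.$$
Its derivative at $0$ is $(X,\eta)\mapsto\big((1-\operatorname{Ad}_{h_0})X+\eta\big)h_0$. This is invertible, because $\operatorname{Ad}_{h_0}$ is orthogonal with fixed space $\mathfrak z$.

By the inverse function theorem, near $\gamma_0$ we have $h_\gamma=e^{X_\gamma}e^{\eta_\gamma}h_0e^{-X_\gamma}$, with $X_\gamma$ and $\eta_\gamma\in\mathfrak z$ smooth in $\gamma$ and $|\eta_\gamma|<\frac12$. Replace $P_\gamma$ by $P_\gamma e^{X_\gamma}$. Then $h_\gamma=e^{\eta_\gamma}h_0$. Put
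$$a_\gamma(t)=e^{t\eta_\gamma}e^{t\xi}\in\mathcal A .$$
Since $\eta_\gamma$ commutes with $h_0$,
$$a_\gamma(t+1)=e^{\eta_\gamma}e^{t\eta_\gamma}h_0e^{t\xi}=h_\gamma a_\gamma(t).$$
Thus $F_\gamma=P_\gamma a_\gamma$ is periodic. It is an orthonormal frame depending smoothly on $\gamma$. Letting $\gamma_0$ vary gives an open cover of $LM$ with such frames.

**The deformation.** Define
$$\Phi^s_\gamma=P_\gamma\circ\rho_s(a_\gamma):\ V\longrightarrow T^*_\gamma LM .$$
By Lemma 1, each $\Phi^s_\gamma$ is an isomorphism that extends to an isomorphism of the completions, and $\Phi^1_\gamma$ is an isometry. The map $\Phi^0_\gamma$ is the trivialisation given by $F_\gamma$. In particular, the inner product in the frame $F_\gamma$ is equivalent to the fixed one.

By Lemmas 1 and 2, the invertible operator
$$G^s_\gamma=(\Phi^0_\gamma)^{-1}\Phi^s_\gamma=\rho_0(e^{-t\xi})\,W_s(\eta_\gamma)\,\rho_s(e^{t\xi})$$
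is smooth in $(s,\gamma)$, and hence so is its inverse. The $\Phi^s$ therefore form a smooth family of smooth trivialisations. The inner product is smooth because it is constant in the trivialisation $\Phi^1$.

**The transition functions.** Let $F'=P'a'$ be a second such frame, built from $\xi'$. On the overlap, $P'_\gamma=P_\gamma k_\gamma$ with $k_\gamma\in O_n$ independent of $t$. So
$$g_\gamma=F_\gamma^{-1}F'_\gamma=a_\gamma^{-1}k_\gamma a'_\gamma .$$
This is a periodic finite exponential sum with frequencies bounded by $|\xi|+|\xi'|+1$. It therefore lies in a fixed finite-dimensional space of trigonometric polynomials. Its Fourier coefficients are smooth in $\gamma$, so $\gamma\mapsto g_\gamma$ is a smooth map into $K\subset\mathcal A$. Finally, $\rho_s(k_\gamma)=k_\gamma$ gives
$$(\Phi^s_\gamma)^{-1}\Phi'^{\,s}_\gamma=\rho_s(a_\gamma)^{-1}k_\gamma\,\rho_s(a'_\gamma)=\rho_s(g_\gamma).$$
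By Lemma 1 this is smooth in the operator norm of $H$, so the completions form a smooth Hilbert bundle. This proves **(c)** and **(d)**. ∎

## 4. The group: proof of (a)

Pointwise Gram–Schmidt orthonormalisation $Q:LGL_n\to LO_n$ is a deformation retraction. It remains to show that the inclusion $\iota:K\to LO_n$ is a homotopy equivalence.

We first check that $Q$ maps $\mathcal A\cap LGL_n$ to $K$, continuously in the norm of $\mathcal A$. We use two standard facts about a commutative unital Banach algebra [R, Chapters 10–11]. The spectrum of an element is the set of its values under the characters. The map $f\mapsto f^{-1/2}$ is defined and continuous on the elements with spectrum in $\operatorname{Re}z>0$, and commutes with characters.

Apply these to the scalar 1-periodic functions in $\mathcal A$, and put $z=e^{2\pi it}$. A character $\chi$ satisfies
$$|\chi(z)|^k\le\|z^k\|=e^{3\sqrt{2\pi|k|}}\qquad(k\in\mathbb Z).$$
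Hence $|\chi(z)|=1$, and $\chi$ is evaluation at a point of $S^1$. So $f\mapsto f^{-1/2}$ is a continuous operation on the strictly positive functions in this algebra. Gram–Schmidt uses only this operation and ring operations, which proves the claim.

Now let $g=\sum_{\mu\in2\pi\mathbb Z}g_\mu e^{i\mu t}\in LO_n$. For $0\le\tau\le1$ put
$$c(g)=1+\sum_\mu|\mu||g_\mu|,\qquad S_\tau g=\sum_\mu e^{-\tau|\mu|/c(g)}g_\mu e^{i\mu t}.$$
For every $t$ we have $|S_\tau g(t)-g(t)|\le\sum_\mu|\mu||g_\mu|/c(g)<1$, so $S_\tau g\in LGL_n$.

The function $c$ is continuous on $LO_n$. By dominated convergence, $(\tau,g)\mapsto S_\tau g$ is continuous in the $C^\infty$ topology, and also in the norm of $\mathcal A$ for $g\in K$. Moreover, $S_1$ is continuous from $LO_n$ into $\mathcal A$, because $e^{3\sqrt{|\mu|}-|\mu|/c}\le e^{9c/4}$.

Thus $R=QS_1:LO_n\to K$ is continuous. The family $QS_\tau$ is a homotopy from the identity to $\iota R$ on $LO_n$, and from the identity to $R\iota$ on $K$. This proves **(a)** and completes Part I. ∎

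## 5. Proof of Part II

Let $v_k(t)=(\cos2\pi kt,\ \sin2\pi kt,\ 0,\dots,0)$. A loop of rotations carries $v_0$ to $v_k$. An invariant inner product would therefore give $\|v_k\|=\|v_0\|>0$ for all $k$. But $v_k\to0$ in $\mathcal S_1$, hence in $V$, which contradicts continuity. ∎

## 6. Remarks

These are not needed for the proof above.

**Remark 1: the reduction to a subgroup is necessary.** For $n\ge2$, the group $LO_n$ does not even preserve an equivalence class of inner products on $V$. Compare the first theorem in the Appendix of [S1].

Suppose it did, and identify the first two coordinates with $\mathbb C$. Every smooth unimodular function then acts boundedly on $\mathcal D'(S^1,\mathbb C)$. A smooth real function $f$ with $|f|<1$ is the average of the unimodular functions $f\pm i\sqrt{1-f^2}$. Hence
$$N(f)=\sup_{\|v\|\le1}\|fv\|$$
is finite for every $f\in C^\infty(S^1,\mathbb C)$. By the Banach–Steinhaus theorem, $N$ is a continuous seminorm, so $N(z^{-k})$ grows at most polynomially in $k$. Continuity of the inner product makes $\|z^k\|$ decay faster than any power of $k$. This gives the contradiction $0<\|1\|\le N(z^{-k})\|z^k\|\to0$.

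**Remark 2: non-orientable manifolds.** Over orientation-preserving loops nothing changes. Over the other components of $LM$, put $r=\operatorname{diag}(-1,1,\dots,1)$. The model fibre is then $V(r)$, and the loop groups are replaced by their twisted forms, defined by $g(t+1)=rg(t)r^{-1}$.

Choose the basis so that $h_0=e^\xi r$ with $\xi$ commuting with $r$. Then $a_\gamma(t+1)=h_\gamma a_\gamma(t)r^{-1}$, a case covered by Lemma 1, and §3 applies as written. So does §4, with period 2, because $Q$ and $S_\tau$ commute with translation and with conjugation by $r$.

**Remark 3: naturality, and Stacey's inner product.** The norm constructed in §3 is
$$\|u\|_\gamma=\big\|\exp\big(-(1-D_\gamma^2)^{1/4}\big)u\big\|_{L^2}.$$
Like Stacey's, it depends only on the metric and is invariant under rotation and reversal of loops. The same proof applies to any Euclidean vector bundle with a metric connection.

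To recover Stacey's own inner product, take $\phi=\log\cosh$ and replace $\sqrt{|\mu|}$ by $|\mu|$ in §2. Since $\phi'=\tanh$ is bounded and holomorphic on $|\operatorname{Im}z|\le\frac12$, §§2–3 are otherwise unchanged. They yield a reduction to polynomial loops and his norm $\|(\cos D_\gamma)^{-1}u\|_{L^2}$. Subexponential growth is used only in §4.
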